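\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\PP}{\mathbf P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\begin{document}
\title{On the generation of holonomic arithmetic $\DD$-modules on threefolds by convergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
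\maketitle

\begin{abstract}
We show that, over a perfect field of odd characteristic, every simple holonomic arithmetic $F$-$\DD$-module on a projective variety of dimension at most three is a constituent of the direct image of a convergent $F$-isocrystal on a smooth projective variety. Thus the logarithmic poles left by the semistable reduction theorem can be removed, at the price of taking higher direct images. We first construct a convolution along families of curves which shortens the Jordan blocks of local monodromy. On a threefold it fails to do so over finitely many points. We deal with these by a second convolution, along the rays of a cone.
\end{abstract}

\section*{Introduction}

In \cite{NT}, Noot-Huyghe and Trihan derive the holonomicity of overconvergent $F$-isocrystals on curves, first proved by Caro \cite{Ca1}, from the semistable reduction theorem of \cite{MT}. On a suitable covering the isocrystal has only logarithmic poles, and a trace map leads back to the original curve. Kedlaya's semistable reduction theorem \cite{Ke4} allowed Caro and Tsuzuki \cite{CT} to follow this plan in every dimension. As a result, all holonomic $F$-modules on projective varieties are built from \emph{logarithmic} $F$-isocrystals on smooth projective varieties.

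We ask whether the logarithmic poles are needed. In other words, is Berthelot's category \cite{Be} already generated by the classical coefficients of crystalline cohomology, the convergent $F$-isocrystals on smooth projective varieties? No alteration removes a nonzero nilpotent residue, so this cannot follow from a better choice of covering. Over a finite field, a positive answer would follow from the expectation that irreducible coefficients are of geometric origin up to twist (see \cite{Dr}). That is known on curves, through the Langlands correspondence \cite{La,Ab}, and is open on surfaces. We prove the following over any perfect field $k$ of characteristic $p>0$.

\begin{mainthm}
Let $X$ be a projective $k$-variety and $\MM$ a simple holonomic $F$-module on $X$ whose support has dimension $d\leq3$. If $d=3$, assume $p\neq2$. Then there are a smooth projective variety $Y$, a morphism $g:Y\to X$, a convergent $F$-isocrystal $N$ on $Y$ and an integer $i$ such that $\MM$ is a subquotient of $\HH^ig_+N$.
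\end{mainthm}

The proof is an induction on the size of the Jordan blocks of local monodromy. Its model is Katz's middle convolution on the line \cite{Ka}, which is invertible and shortens unipotent blocks. We need such an operation on a family of curves of any genus, and we must control it along every degeneration of the family. For the kernel we take a covering with a moving branch point, as in the construction of Kodaira and Parshin \cite{Pa}. We combine it with a representation in which no essential simple closed curve has a fixed vector. Such representations are due to Malestein and Putman \cite{MP}, following work of Koberda and Santharoubane \cite{KS}. They prevent vanishing cycles from creating new unipotent monodromy.

One convolution carries out the induction step if the singular points of the fibres avoid the polar divisor. On a threefold these points form a curve, which in general meets the divisor, and the long Jordan blocks may survive over the intersection. We show that the singularities of the transform there are those of an explicit cone, and that the cone can be realized by rational functions on a double covering. The curves that follow its rays form a second family, and convolution along that family completes the step.

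We end with two consequences. In particular, up to dimension three, the question of geometric origin is reduced to convergent $F$-isocrystals on smooth projective varieties of the same dimension. We do not know whether the theorem holds for $d\geq4$.

\section{Notation and generalities}

\subsection{Notation and reminders}

Let $k$ be a perfect field of characteristic $p$ and $K=\operatorname{Frac}W(k)$. A variety is a reduced quasi-projective $k$-scheme. A variety over a finite extension of $k$ is also one over $k$, so we make finite extensions of $k$ without comment. An $F$-isocrystal is always overconvergent; on a proper variety this is the same as convergent. A holonomic $F$-module on $X$ is an object of the abelian category $F\text{-}\mathrm{Ovhol}(X/K)$ of \cite[\S1]{AC}. On a smooth projective formal scheme these are Berthelot's holonomic $F$-$\DD^\dagger$-modules \cite{Ca2}.

We use the six operations of \cite[\S1]{AC} and \cite[\S1]{Ab}, with their adjunctions, localization triangles, base change and projection formulas, and the following properties.
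\begin{itemize}
\item Holonomic $F$-modules have finite length. A simple one is the intermediate extension of an irreducible $F$-isocrystal on any sufficiently small dense open subset of its support.
\item On a smooth variety, $F$-isocrystals form a full subcategory stable under subquotients. Every holonomic $F$-module is an $F$-isocrystal on a dense open subset.
\item The functor $f_+$ is right $t$-exact if $f$ is affine, and an equivalence if $f$ is a finite universal homeomorphism.
\item If $f$ is smooth of relative dimension $e$, then $f^*:=f^![-e]\simeq f^+[e]$ is $t$-exact and extends the inverse image of isocrystals.
\end{itemize}
We omit Tate twists, which affect none of the properties considered here. Tensor product with an $F$-isocrystal is normalized to be $t$-exact.

A \emph{smooth pair} $(Y,\partial)$ is a smooth variety with a strict normal crossing divisor. An $F$-isocrystal on $Y\setminus\partial$ is \emph{log-extendable} if it extends to a convergent log-isocrystal on $(Y,\partial)$ with nilpotent residues. We need two results of Kedlaya.
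\begin{itemize}
\item[(K1)] An $F$-isocrystal is log-extendable if and only if it has unipotent monodromy along each component of $\partial$. This can be tested on an \'etale neighbourhood of the generic point of the component, and it passes to subquotients. The extension is functorial. If its residues vanish, it is a convergent $F$-isocrystal on $Y$. See \cite[\S3.4, \S4.4, 5.2.1, 6.4.5]{Ke1}.
\item[(K2)] Let $E$ be an $F$-isocrystal on a smooth dense open subset $U$ of a projective variety. There is a generically \'etale alteration of that variety by a projective smooth pair $(Y,\partial)$, with $Y\setminus\partial$ mapping to $U$, on which $E$ is log-extendable \cite[2.4.4]{Ke4}.
\end{itemize}

\subsection{The order of local monodromy}

Let $E$ be an $F$-isocrystal on a smooth variety $U$. A \emph{germ} in $U$ is a morphism $\gamma:B\setminus\{0\}\to U$, where $0$ is a closed point of a smooth curve $B$. If $U$ maps to a projective variety $X$, the image of $0$ in $X$ is the \emph{centre} of $\gamma$. After a finite covering of $B$, the isocrystal $\gamma^*E$ is log-extendable at $0$. Let $N_\gamma$ be its residue and put
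$$\ord_\gamma E=\min\{m\geq0\;:\;N_\gamma^{m+1}=0\}.$$
A further covering multiplies $N_\gamma$ by a positive integer, so this is well defined. The \emph{order} of $E$ is the maximum of $\ord_\gamma E$ over all germs. It is finite. It does not increase under inverse image or under tensor product with an $F$-isocrystal of finite monodromy.

We call $E$ \emph{semistable} if its inverse image under every morphism $Y\setminus\partial\to U$, with $(Y,\partial)$ a smooth pair, is log-extendable. If $E$ is log-extendable on a smooth projective compactification $X$ of $U$, then it is semistable. This follows from (K1), since a rational map from $Y$ to $X$ is defined in codimension one.

We say that a module with connection, or a local system, is \emph{$n$-unipotent} if it has a filtration $V=V^0\supset\cdots\supset V^{n+1}=0$ with constant graded pieces.

\begin{lem}\label{local}
Let $E$ be log-extendable on $(Y,\partial)$ and of order $\leq n$. Then its extension is $n$-unipotent on the tube of every closed point $y$. Consequently, if a morphism of smooth pairs $Y'\to Y$ contracts a curve to $y$, the inverse image is $n$-unipotent on the tube of that curve.
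\end{lem}

\begin{proof}
On the tube of $y$ the extension is $E_y\otimes\OO$, with connection $d+\sum N_i\,d\log t_i$. Here the $t_i$ are equations of the components of $\partial$ through $y$, and the $N_i$ are commuting nilpotent endomorphisms \cite[\S3]{Ke1}. A germ through $y$ on which $t_i$ vanishes to order $a_i>0$ has residue $\sum a_iN_i$. Thus $(\sum a_iN_i)^{n+1}=0$ for all positive integers $a_i$. The ideal $I$ generated by the $N_i$ therefore satisfies $I^{n+1}=0$, and we take the filtration by the $I^jE_y\otimes\OO$. It is horizontal, so it can be pulled back along any morphism of smooth pairs.
\end{proof}

\subsection{A compatibility result for direct images}

Let $(B,B_0)$ be a smooth pair with $B_0$ smooth, possibly empty. A \emph{semistable family} is a projective family $g:Y\to B$ of connected nodal curves, smooth outside $B_0$, with disjoint sections $\sigma_i$ in its smooth locus, such that $(Y,g^{-1}(B_0)\cup\bigcup\sigma_i)$ is a smooth pair. Write $g^\circ:Y^\circ\to B\setminus B_0$ for the open part.

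Locally on $B$, the family lifts to a family of formal schemes of the same kind, since a log smooth curve is unobstructed. Let $E$ be a log-extendable $F$-isocrystal on $Y^\circ$. We also write $E$ for the logarithmic connection that it defines on the generic fibre of the lifting. Put
$$E^1=R^1g_{K*}\bigl(E\otimes\Omega^\bullet_{Y/B}(\log)\bigr),\qquad
E^1_!=\ker\Bigl(E^1\to\bigoplus_i\operatorname{coker}\Res_{\sigma_i}\Bigr).$$

\begin{prop}\label{GM}
The cohomology modules of $g^\circ_+E$ and $g^\circ_!E$ are $F$-isocrystals. The image of $\HH^0g^\circ_!E\to\HH^0g^\circ_+E$ commutes with base change, and it is log-extendable on $(B,B_0)$ with extension $E^1_!$. The formation of $E^1_!$ commutes with restriction to the lifting of $B_0$.
\end{prop}

\begin{proof}
The relative logarithmic de Rham cohomology sheaves are coherent and carry the Gauss--Manin connection. Let $s$ be an equation of the lifting of $B_0$. Since $E$ has nilpotent residues, $s\partial_s$ acts nilpotently on the cohomology of the relative complex modulo $s$. On the cohomology of the $a$-th graded piece of the $s$-adic filtration, its only eigenvalue is therefore $a$. So all connecting maps of this filtration vanish, as in \cite[\S2]{St}. It follows that the cohomology sheaves are locally free, have nilpotent residues, and commute with restriction to $s=0$. The same holds for $E^1_!$, because locally free logarithmic connections with nilpotent residues are stable under kernels and cokernels \cite[\S3.2]{Ke1}.

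On a strict neighbourhood of the tube of $B\setminus B_0$, these sheaves compute the relative rigid cohomology of $Y^\circ$. This is the comparison theorem \cite[1.1.1]{CT}, whose proof is local along the sections; see also \cite[\S5]{Sh}. Hence they compute $g^\circ_+E$ there. By Berthelot's criterion (\cite[2.2.12]{Ca1}, recalled in \cite[\S4]{NT}), the cohomology modules of $g^\circ_+E$ are overconvergent $F$-isocrystals. By duality, so are those of $g^\circ_!E$.

Both direct images therefore commute with base change. At a closed point, the map between them is $H^1_{\mathrm{rig},c}\to H^1_{\mathrm{rig}}$ for the fibre. Its image is the kernel of the residue map \cite[9.5]{Cr}. We conclude because a subisocrystal is determined by its fibres at closed points.
\end{proof}

\subsection{Good $F$-isocrystals}

An $F$-isocrystal on a smooth connected variety $U$ is \emph{good} if, on a dense open subset, it is a subquotient of some $\HH^if_+N$, where $f:V\to U$ is a morphism from a smooth variety and $N$ is an $F$-isocrystal of order $0$. We say that $E$ \emph{has a good quotient} if its restriction to some dense open subset has a nonzero good quotient.

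\begin{lem}\label{descent}
Let $u:U'\to U$ be a dominant, generically finite morphism of smooth connected varieties. If $u^*E$ has a good quotient, so does $E$.
\end{lem}

\begin{proof}
After shrinking, $u$ is composed of a finite \'etale morphism and a universal homeomorphism, and the good quotient $E'$ is defined on all of $U'$. Then $u_+$ is exact, so $u_+E'$ is good. The image of the adjoint map $E\to u_+E'$ is a nonzero good quotient of $E$.
\end{proof}

\begin{lem}\label{devissage}
Let $f:V\to X$ be a morphism, with $V$ smooth and $X$ projective, and let $N$ be of order $0$ on $V$. Every simple subquotient of an $\HH^if_+N$ is a subquotient of some $\HH^jg_+N'$, where $g:Y\to X$ is a morphism from a smooth projective variety and $N'$ is a convergent $F$-isocrystal on $Y$.
\end{lem}

\begin{proof}
We use induction on $\dim V$. The restriction of $N$ to a smooth subvariety has order $0$, so the localization triangles allow us to shrink $V$. Apply (K2) to a compactification of $V$ that maps to $X$. We obtain $g:Y\to X$ and a logarithmic extension $N'$ of the inverse image of $N$. Transversal germs show that its residues vanish, so $N'$ is convergent on $Y$.

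After shrinking $V$, its inverse image $j:V'\hookrightarrow Y$ is finite \'etale over $V$. As in \cite{NT}, the trace map makes $f_+N$ a direct summand of $g_+j_+j^*N'$. This complex differs from $g_+N'$ by the contributions of smooth strata of $Y\setminus V'$, to which the induction hypothesis applies.
\end{proof}

\section{Convolution of semistable $F$-isocrystals}

\subsection{The kernel}

Fix an odd prime $\ell\neq p$. For a group $\Gamma$ put $\Phi\Gamma=[\Gamma,\Gamma]\Gamma^\ell$ and $\Phi^2\Gamma=\Phi(\Phi\Gamma)$. The next lemma is a variant of a result of Malestein and Putman.

\begin{lem}\label{group}
For each $r\geq2$ there are a finite $\ell$-group $G$ on $r$ generators and a nonzero representation $\rho$ of $G$ over $\mathbf Q$ with the following property. Let $\Sigma$ be a compact oriented surface whose fundamental group is free of rank $r$, and let $\pi_1(\Sigma)\to G$ be any surjection. Then no homotopically nontrivial simple closed curve of $\Sigma$ has a nonzero fixed vector in $\rho$.
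\end{lem}

\begin{proof}
Let $\Gamma$ be free of rank $r$. By \cite[Proposition 2.3]{MP}, the free group $\Phi\Gamma$ has a finite $\ell$-group quotient with a central subgroup $C$ and a character $\psi:C\to\mu_\ell$ such that every element of $\Phi\Gamma\setminus\Phi^2\Gamma$ has a power mapping into $C\setminus\ker\psi$. Induce the representation $\mathbf Q(\mu_\ell)$ from $C$ to this quotient, and then from $\Phi\Gamma$ to $\Gamma$. In the resulting representation $\rho$, no element of $\Phi\Gamma\setminus\Phi^2\Gamma$ has a fixed vector, since this set is stable under conjugation. Let $G$ be a finite $\ell$-group quotient of $\Gamma$ through which both $\rho$ and $\Gamma/\Phi^2\Gamma$ factor.

By comparison of orders, any surjection $\pi_1(\Sigma)\to G$ is an isomorphism modulo $\Phi^2$. It remains to see that a nontrivial simple closed curve $\delta$ has a power in $\Phi\pi_1\setminus\Phi^2\pi_1$. If $\delta$ is not homologous to zero, its class is primitive, and a quotient $\mathbf Z/\ell^2$ shows that $\delta^\ell$ will do. Otherwise $\delta=\prod_{i\leq h}[a_i,b_i]$ with $h\geq1$, where the $a_i,b_i$ are part of a basis. The Heisenberg group of order $\ell^3$ then shows that $\delta$ itself will do.
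\end{proof}

For the rest of this section we fix the following data:
\begin{itemize}
\item a smooth connected variety $S$, and a smooth projective family $\CC\to S$ of geometrically connected curves of genus $g$;
\item pairwise disjoint sections, divided into one section $a_0$ and two finite sets $A$ and $D$, with $|A|\geq2$.
\end{itemize}
Put $U=\CC\setminus(A\cup D)$. After base change to $U\setminus a_0$, the family has a further, tautological section $t$. We take $G$ and $\rho$ for $r=2g+|A|$.

\begin{lem}\label{cover}
There are a connected finite \'etale covering $T\to U\setminus a_0$ and a $G$-covering $\CC'\to\CC_T$ by a smooth family of geometrically connected curves, \'etale outside $A\cup t$, with the following properties.
\begin{enumerate}
\item[(i)] The reduced inverse image of $A\cup D\cup t$ is a union of sections, and the $\ell$-torsion of the Jacobian of $\CC'/T$ is constant.
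\item[(ii)] Consider a point of $U\setminus a_0$ with values in a discretely valued field. If the corresponding fibre of $\CC$ has a nodal model, then inertia acts on the fibre of $T$ through an $\ell$-group.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the pro-$\ell$ fundamental group, based at $a_0$, of a geometric fibre with $A\cup D\cup t$ removed. The section $a_0$ splits the homotopy sequence \cite[XIII, \S4]{SGA}, so $\pi_1(U\setminus a_0)$ acts on $\Pi$. Choose a surjection $\Pi\to G$ killing the inertia groups at $D$, and let $\Pi_1$ be its kernel. Choose an open characteristic subgroup $\Pi'$ of $\Pi$ contained in $\Phi\Pi_1$. Let $T$ correspond to the kernel of the action on $\Pi/\Pi'$.

The homomorphism $\Pi\rtimes\pi_1(T)\to G$ defines the covering, and it is smooth over $T$ by Abhyankar's lemma. The group $\pi_1(T)$ acts trivially on $\Pi_1/\Phi\Pi_1$, the homology modulo $\ell$ of the punctured fibre of $\CC'$. This gives (i), as there are at least three punctures. In (ii), inertia acts unipotently on the $\ell$-torsion of the Jacobian, and hence on $\Pi/\Phi\Pi$. It therefore acts on the $\ell$-group $\Pi/\Pi'$ through an $\ell$-group.
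\end{proof}

\subsection{The transform and its inverse}

Let $P$ be the complement in $U\times_ST$ of the graph of $T\to U$. Let $a:P\to U$ and $b:P\to T$ be the projections; both are smooth of relative dimension one. The covering $\CC'$ and the representation $\rho$ define an $F$-isocrystal $\KK$ on $P$ with finite monodromy. For a semistable $F$-isocrystal $E$ on $U$, put
$$M(E)=\operatorname{im}\bigl(\HH^0b_!(a^*E\otimes\KK)\to\HH^0b_+(a^*E\otimes\KK)\bigr).$$

\begin{prop}\label{semistable}
The module $M(E)$ is a semistable $F$-isocrystal on $T$.
\end{prop}

\begin{proof}
We have $M(E)=(M'\otimes\rho)^G$, where $M'$ is the analogous image for the inverse image of $E$ on the punctured curve $\CC'$. By Proposition \ref{GM} with $B_0=\emptyset$, the module $M'$ is an $F$-isocrystal whose formation commutes with base change.

Let $B\setminus B_0\to T$ be a morphism from the open part of a smooth pair. By (K1), we may work on an \'etale neighbourhood of a generic point of $B_0$. The level structure of Lemma \ref{cover}(i) forces the minimal regular model of $\CC'$ to be nodal (Raynaud's criterion and \cite{DM}). No component of the special fibre crosses itself, since by the Picard--Lefschetz formula such a node would give nontrivial monodromy modulo $\ell$. Blowing up smooth points of the special fibre separates the sections and yields a semistable family. The isocrystal $E$ is log-extendable on it, so Proposition \ref{GM} applies.
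\end{proof}

\begin{prop}\label{inverse}
If $M(E)$ has a good quotient, so does $E$.
\end{prop}

\begin{proof}
Replace $T$ by a dense affine open subset and $P$ by its inverse image. For a complex $L$ on $T$ put $\Psi(L)=a_+(\KK^\vee\otimes b^*L)$.

We claim that $\Psi(L)$ is concentrated in degree $0$ if $L$ is an $F$-isocrystal. As $a$ is affine and smooth of relative dimension one, only the degrees $-1$ and $0$ can occur. If $L'=\HH^{-1}\Psi(L)$ were nonzero, adjunction would give a nonzero map $a^*L'\to\KK^\vee\otimes b^*L$. Its image would be a nonzero subisocrystal, constant on a general fibre of $a$. But that fibre has a puncture on the graph of $T\to U$. There $b^*L$ is unramified, while the local monodromy of $\KK^\vee$ has no invariants by Lemma \ref{group}. This is a contradiction. Hence $\Psi$ is exact on $F$-isocrystals. The same argument for $b$, followed by duality, shows that $b_!(a^*E\otimes\KK)$ is concentrated in degree $0$.

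We may assume that $M(E)$ has a nonzero quotient $L$ which is a subquotient of $\HH^if_+N$, with $f:V\to T$ and $N$ of order $0$. We may also assume that all the $\HH^jf_+N$ are $F$-isocrystals. By adjunction, the nonzero map $b_!(a^*E\otimes\KK)\to L$ corresponds successively to nonzero maps
$$a^*E\otimes\KK\to b^*L[1],\qquad a^+E\to\KK^\vee\otimes b^*L,\qquad E\to\Psi(L).$$
By exactness, $\Psi(L)$ is a subquotient of $\Psi(\HH^if_+N)=\HH^i\Psi(f_+N)$. By base change and the projection formula, $\Psi(f_+N)$ is the direct image of $\KK^\vee\otimes N$ from the smooth variety $P\times_TV$. This $F$-isocrystal has order $0$. So the image of $E\to\Psi(L)$ is a nonzero good quotient of $E$.
\end{proof}

\subsection{The order of the transform}

Let $\gamma:B\setminus\{0\}\to T$ be a germ. After a finite covering of $B$ and shrinking, the induced curve, with its sections $A\cup D\cup t$, extends to a semistable family $Y\to B$. We may take $Y$ to dominate any given model. Let $Y_0$ be the special fibre. We use the following terms.
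\begin{itemize}
\item The \emph{core} is the smallest connected subcurve of $Y_0$ containing all cycles of components, all components of positive genus, and all components meeting $A\cup t$. Note that $D$ plays no role here.
\item The rest of $Y_0$ consists of trees of rational curves, each attached to the core at one point. These are the \emph{tails}.
\item A \emph{bridge} is a rational component of the core which has exactly two points that are nodes of the core or belong to $A\cup t$.
\end{itemize}
Let $\VV$ be a set of components of the core containing all those that are not bridges. It is nonempty, since $|A\cup t|\geq3$. A \emph{region} is a connected component of the union of the components of $Y_0$ outside $\VV$. It is either a tail, or a chain of bridges together with their tails. For a component $Q$, let $m_Q$ be the least $m\geq0$ such that the residue of $E$ along $Q$ has zero $(m+1)$-th power.

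\begin{thm}\label{order}
Let $E\neq0$ be semistable of order $\leq n$, where $n\geq1$. Then $M(E)\neq0$. If $E$ is $n$-unipotent on the tube of every region that meets $D$, then
$$\ord_\gamma M(E)\leq\max\bigl(n-1,\ \max_{Q\in\VV}m_Q\bigr).$$
\end{thm}

\begin{proof}
\emph{Passage to topology.} Lift $Y\to B$ as in \S1.3. The normalization of $Y$ in $\CC'$ is a Kummer \'etale covering, because $G$ has order prime to $p$, so it lifts with its $G$-action. After a Kummer base change and the minimal resolution of the nodes it becomes a semistable family, and these operations lift too. By Proposition \ref{GM}, the residue of $\gamma^*M(E)$ is computed by the logarithmic de Rham cohomology of the fibre of the lifting over the origin.

That fibre is a projective log curve in characteristic zero. We descend it, with its connection and its covering, to a finitely generated field, which we embed in $\mathbf C$. The Kato--Nakayama space of the lifting of $Y_0$ is fibred over the circle, with fibre a compact surface having one boundary circle for each section. By \cite{KN}, the connection corresponds to a local system $V$ on this space, with unipotent local monodromy. The covering and $\rho$ give a local system of finite monodromy, still written $\KK$. If we smooth the log curve over a disc, the connection is the restriction of the canonical extension of $V$. By \cite[\S6]{IKN}, de Rham cohomology therefore becomes the cohomology of the surface, and the residue $N$ gives the monodromy $\exp(-2\pi iN)$.

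Collapse each boundary circle belonging to $D$ to a point. We get a surface $\Sigma$ of genus $g$, whose boundary circles are indexed by $A\cup t$. Let $j$ be the inclusion of $\Sigma\setminus D$ and $\WW=j_*(V\otimes\KK)$. The $G$-covering of $\Sigma$ is connected, because the special fibre of a model of $\CC'$ is connected. By Lemma \ref{group}, $\KK$ has no eigenvalue $1$ on the boundary circles of $\Sigma$, or on the circles given by the nodes of the core. Since $V$ is unipotent on these circles,
\begin{equation}\label{acyclic}
\text{$\KK$ and $\WW$ have no cohomology on any of them.}
\end{equation}
Thus the fibre at $0$ of the extension of $\gamma^*M(E)$ is identified with $H^1(\Sigma,\WW)$. This space is nonzero, because
$$\chi(\Sigma,\WW)\leq\operatorname{rk}(V\otimes\KK)\,\chi(\Sigma)<0.$$
Let $h$ be a sufficiently divisible power of the monodromy, and $m$ the bound in the statement. We must show that $(h-1)^{m+1}=0$ on $H^1(\Sigma,\WW)$.

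\emph{Cutting the surface.} For $Q\in\VV$, let $\Sigma_Q$ be the complement in $Q$ of small open discs around its nodes and marked points. Over $\Sigma_Q$ the fibration is a product, and $h$ acts on the stalks of $\WW$ with $(h-1)^{m_Q+1}=0$. The rest of $\Sigma$ consists of discs and annuli $R$. On each $R$ that contains a point of $D$, the local system $V$ is $n$-unipotent, compatibly with $h$. This holds by hypothesis for regions, and by Lemma \ref{local} for points of $D$ lying on a component in $\VV$.

Let $\Sigma_Q^+$ be the union of $\Sigma_Q$ and the adjacent discs. By (\ref{acyclic}) and Mayer--Vietoris, there is an $h$-equivariant decomposition
\begin{equation}\label{MV}
H^1(\Sigma,\WW)=\bigoplus_{R\text{ annulus}}H^1(R,\WW)\ \oplus\ \bigoplus_{Q\in\VV}H^1(\Sigma_Q^+,\WW).
\end{equation}

\emph{Discs and annuli.} Write $H^*_R$ for the cohomology of $R$ if $R$ is an annulus, and for its cohomology relative to one boundary point if $R$ is a disc. In both cases $H^*_R(\KK)=0$. We claim that
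\begin{equation}\label{drop}
(h-1)^n=0\quad\text{on }H^1_R(\WW).
\end{equation}
If $R$ contains no point of $D$, this space is zero. Otherwise let $V^i$ be the filtration and put $\WW^i=j_*(V^i\otimes\KK)$. There are exact sequences
$$0\to\WW^i/\WW^{i+1}\to\operatorname{gr}^iV\otimes\KK\to\mathcal Q^i\to0,$$
with $\mathcal Q^i$ supported on $D$. The middle term is a sum of copies of $\KK$, so $H^1_R(\WW^i/\WW^{i+1})=H^0(\mathcal Q^i)$. This is a quotient of a sum of stalks of $\KK$, on which $h$ acts trivially. Moreover $\mathcal Q^n=0$, since $V^n$ is constant. Only the $n$ steps $i=0,\dots,n-1$ contribute, which proves (\ref{drop}).

\emph{The remaining summands.} The surface $\Sigma_Q^+$ has nonempty boundary. It therefore retracts onto a subspace made of a bouquet of circles at a point $o\in\Sigma_Q$, together with the discs $R$, each joined to $o$ by an arc. The circles and arcs can be taken in $\Sigma_Q$, where the fibration is a product. We obtain an $h$-equivariant isomorphism
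$$H^1(\Sigma_Q^+,o;\WW)\simeq\WW_o^{\oplus e}\oplus\bigoplus_RH^1_R(\WW),$$
where $e$ is the number of circles. This space surjects onto $H^1(\Sigma_Q^+,\WW)$. By (\ref{drop}) it is killed by $(h-1)^{\max(m_Q+1,\,n)}$. Together with (\ref{MV}), this proves the theorem.
\end{proof}

\section{The general case}

In \S\S3.1--3.3, $(X,Z)$ is a projective smooth pair, geometrically connected of dimension $d\leq3$, with $p\neq2$ if $d=3$. We fix a log-extendable $F$-isocrystal $E\neq0$ on $X\setminus Z$, of order $\leq n$, where $n\geq1$.

\subsection{Convolution along a general projection}

Take $d$ general sections of $\OO_X(e)$, with $e\geq4$ large. They define a rational map $\pi:X\dashrightarrow\PP^{d-1}$, whose base locus is finite, reduced and disjoint from $Z$. Write $X_s$ for the closure of the fibre over $s$. Each $X_s$ is a curve, smooth at the base points, and each of its components contains at least four of them. In particular no component lies in $Z$. By Bertini's theorem, the general $X_s$ is smooth and transversal to $Z$. Let $Z_0$ be the set of points of $Z$ at which $\pi$ is not smooth.

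\begin{lem}\label{net}
If $d\leq2$, then $Z_0$ is empty. If $d=3$, then $Z_0$ is finite, and each $z\in Z_0$ has the following properties.
\begin{enumerate}
\item[(i)] Away from $z$, the curve $X_{\pi(z)}$ is smooth and transversal to $Z$.
\item[(ii)] In suitable formal coordinates at $z$ and $\pi(z)$, we have $\pi(\hat x,\hat y,\hat c)=(\hat x\hat y,\hat c)$ and $Z=\{\hat x+\hat y+\hat c=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
There is nothing to prove for $d=1$. As $e$ is large, the $2$-jets of the sections at two distinct points can be prescribed independently. Failure of smoothness at a given point has codimension two, and $\dim Z=d-1$. This gives the assertions about the size of $Z_0$. For $d=3$, it also shows that any further condition of positive codimension is avoided.

Let $z'\neq z$ be a point outside the base locus. It lies on $X_{\pi(z)}$ in codimension two. It is critical for $\pi$ in codimension two more, while it varies in dimension three. A smooth point of $Z$ is critical for $\pi|_Z$ in codimension one more, while it varies in dimension two. Singular points of $Z$ vary in dimension one. This proves (i).

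The $2$-jets of rank $\leq1$ at a point form an irreducible variety. So we may assume the following open conditions, which the model in (ii) satisfies: $z$ is a smooth point of $Z$, the fibre has a node at $z$, and $Z$ is transversal to both branches and to the critical curve. The Morse lemma with a parameter then gives $\pi=(s,u)$ with $s=\hat x\hat y$. The ring $\widehat\OO_{Z,z}$ is free over $k[[s,u]]$ with basis $1,\hat x$. Hence $Z$ has an equation $\hat y+\alpha\hat x+\hat c=0$, with $\alpha,\hat c\in k[[s,u]]$. By transversality, $\alpha$ is a unit and $(s,\hat c)$ are coordinates. Multiplying $\hat x$ and $s$ by $\alpha$ gives (ii).
\end{proof}

Let $S^\circ\subset\PP^{d-1}$ be the open set over which $X_s$ is smooth and transversal to $Z$, and let $X^\circ=\pi^{-1}(S^\circ)\setminus Z$. Let $S\to S^\circ$ be the smallest Galois covering over which $Z$ splits. The curves $X_s$ give a family $\CC\to S$. We take for $D$ the sections coming from $Z$, for $a_0$ one base point, and for $A$ the other base points. Section 2 then provides a finite \'etale covering $T\to X^\circ$ and a nonzero semistable $F$-isocrystal $M=M(E)$ on $T$.

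\begin{prop}\label{first}
The order of $M$ is at most $n$. If the centre in $X$ of a germ $\gamma$ does not belong to $Z_0$, then $\ord_\gamma M\leq n-1$.
\end{prop}

\begin{proof}
Choose the model $Y$ so that it maps to $X$. Its special fibre maps onto some $X_s$. Let $\VV$ be the set of components of the core that are not bridges.

A component of $Y_0$ that is not contracted in $X$ is the strict transform of a component of $X_s$. The latter contains at least three points of $A$, so the former belongs to $\VV$. Each region is therefore contracted to a point, and $E$ is $n$-unipotent on its tube by Lemma \ref{local}. So Theorem \ref{order} applies.

We always have $m_Q\leq n$, and $m_Q=0$ unless $Q$ is contracted to a point $z\in Z$. If $X_s$ is smooth at $z$, the components over $z$ form a rational tree that does not meet $A$. Those in the core form a path leading to $t$, so they are bridges. If $z\in Z_0$, the components over $z$ form a rational chain between the two branches of the node, with trees attached. Unless $t$ specializes to $z$, those in the core are again bridges. Thus $m_Q=0$ for all $Q\in\VV$, unless the centre of $\gamma$ lies in $Z_0$.
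\end{proof}

\subsection{Description near the remaining points}

We now assume that $Z_0\neq\emptyset$, so that $d=3$. Let $\Delta$ be the union of the singular fibres of $\pi$, and $\Theta$ the union of the fibres that are not transversal to $Z$. Near $Z_0$, the complement of $X^\circ$ is $Z\cup\Delta\cup\Theta$. By Lemma \ref{net}, these three divisors have formal equations $\hat x+\hat y+\hat c$, $\hat x\hat y$ and $\hat c^2-4\hat x\hat y$, which are homogeneous. We need the same description by rational functions, at all points of $Z_0$ at once.

\begin{lem}\label{cone}
There are a normal connected finite covering $X'\to X$, \'etale over $Z_0$, and rational functions $x,y,c$ on $X'$ with the following property. At each point over $Z_0$ they form a system of parameters, in which the inverse images of $Z$, $\Delta$ and $\Theta$ have the equations
$$x+y+c=0,\qquad xy=0,\qquad c^2-4xy=0.$$
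\end{lem}

\begin{proof}
We work in the semilocal ring of $X$ at $Z_0$. The ideal of the critical curve has two generators $v,w$. An equation of $\Delta$ can be written $\alpha v^2+\beta vw+\beta'w^2$, with invertible discriminant, and we may take $\alpha$ invertible. Adjoin a square root of the discriminant to define $X'$. In the new semilocal ring the equation factors as $xy$. At each closed point, $x$ and $y$ agree with $\hat x$ and $\hat y$ up to order and units.

The reduced curve $\Theta\cap\Delta$ has formal ideal $(\hat c,\hat x\hat y)$. Choose $c$ in its ideal, with the same linear term as $\hat c$ at each closed point. Then $c^2$ and an equation $\theta$ of $\Theta$ generate the same ideal modulo $xy$. After multiplying $\theta$ by a unit, we have $\theta\equiv c^2\pmod{xy}$.

On $Z$, the function $-c$ is a combination of $x$ and $y$ with invertible coefficients. Rescaling $x$ and $y$, we may assume that $x+y+c=0$ on $Z$. Their linear terms on $Z$ are then those of $\hat x$ and $\hat y$. Let $\Gamma$ be the reduced curve $\Theta\cap Z$. It is smooth, with formal equation $\hat x=\hat y$ in $Z$, so $x-y$ vanishes on it to order at least two at the closed points. Write $x-y=-2\lambda xy$ on $\Gamma$, and replace $x,y$ by $x(1+\lambda y),\,y(1-\lambda x)$. Their sum is unchanged, and $x-y$ is now an equation of $\Gamma$ in $Z$.

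Write $\theta=c^2-4\kappa xy$. On $Z$ we have
$$\theta=(x-y)^2-4(\kappa-1)xy,$$
and $\theta$ generates the ideal of $2\Gamma$. It follows that $\theta$ divides $\kappa-1$ on $Z$. Thus $\kappa=\kappa'+\mu\theta$, with $\kappa'=1$ on $Z$, and
$$(1+4\mu xy)\,\theta=c^2-4\kappa'xy.$$
Replacing $x$ by $\kappa'x$ finishes the proof.
\end{proof}

\begin{lem}\label{tame}
Let $z\in Z_0$ and let $\OO$ be a discrete valuation ring. Consider a morphism $\Spec\OO\to\Spec\OO_{X,z}$ that sends the generic point into $X^\circ$. Then the inverse image of $T\to X^\circ$ is tamely ramified.
\end{lem}

\begin{proof}
By Lemma \ref{net}, the curve $X_s$ corresponding to the closed point is nodal and meets $Z$ with multiplicities at most two. So inertia acts on $S\to S^\circ$ through a $2$-group. By Lemma \ref{cover}(ii), the kernel of this action acts on $T$ through an $\ell$-group. Both orders are prime to $p$.
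\end{proof}

\subsection{Convolution along the rays}

Let $\widetilde X$ be the closure of the graph of $[x:y:c]:X'\dashrightarrow\PP^2$. Near a point $z'$ over $Z_0$, it is the blow-up of $z'$. It is smooth over $\PP^2$ along the exceptional divisor, which is a section. Choose four hyperplane sections $H_1,\dots,H_4$ of $X$ that avoid $Z_0$ and have empty intersection.

Consider the geometric generic fibre of $T\times_X\widetilde X\to\PP^2$. Let $C$ be the smooth projective model of one of its components. Let $D$ be the set of points of $C$ that map to $Z_0$. Let $A$ be the set of the other points that map to $(X\setminus X^\circ)\cup\bigcup H_j$. Since $C$ meets every $H_j$, we have $|A|\geq2$. Choose a further point $a_0$.

All these data are defined over a finite extension of $k(\PP^2)$. We spread them out to a family $\CC_2\to S_2$ as in \S2.1, and shrink $S_2$ so that the description above holds on every fibre. We also require that the image of $S_2$ in $\PP^2$ avoid the curve
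\begin{equation}\label{curve}
xy\,(x+y+c)\,(c^2-4xy)=0.
\end{equation}
The variety $U_2=\CC_2\setminus(A\cup D)$ has a dominant, generically finite morphism to $T$. Apply Section 2 to the inverse image of $M$ on $U_2$. We obtain a nonzero $F$-isocrystal $M_2$ on a smooth connected threefold $T_2$.

\begin{prop}\label{second}
The order of $M_2$ is at most $n-1$.
\end{prop}

\begin{proof}
Let $\gamma:B\setminus\{0\}\to T_2$ be a germ and $s$ a parameter at $0$. The germ induces a morphism $B\to\PP^2$. Put $W=\widetilde X\times_{\PP^2}B\subset X'\times B$.

Let $z'$ lie over $Z_0$. Then $W$ is smooth over $B$ at $(z',0)$. Let $r$ be a local equation of the section $\{z'\}\times B$. The functions $x,y,c$ are equal to $r$ times a common unit times functions on $B$. The generic point of $B$ maps outside (\ref{curve}). By Lemma \ref{cone}, the inverse image of $X\setminus X^\circ$ is therefore contained in $\{rs=0\}$ near $(z',0)$.

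Let $W'$ be the normalization, in the function field of our curve, of its image in $W$. By Lemma \ref{tame}, it is tamely ramified along $rs=0$ near $(z',0)$. After extracting a root of $s$, Abhyankar's lemma shows that $W'$ is obtained there, \'etale locally, by extracting a root of $r$. Thus every point $w$ of $W'_0$ over $Z_0$ has the following properties:
\begin{itemize}
\item $W'$ is smooth over $B$ at $w$;
\item exactly one section of $D$ and no section of $A$ passes through $w$.
\end{itemize}
Near $w$, that section and the special fibre make $W'$ a smooth pair. The isocrystal $M$ is log-extendable on it, because $M$ is semistable.

Choose the semistable model $Y$ so that it dominates $W'$, and let $\tau_w$ be the inverse image of $w$. It is a point or a rational tree. It does not meet $A$, so those of its components that lie in the core are bridges leading to $t$. We may therefore take for $\VV$ the set of components of the core that are not contracted to a point of $Z_0$. For $Q\in\VV$, a transversal germ at a general point of $Q$ has its centre outside $Z_0$. So $m_Q\leq n-1$ by Proposition \ref{first}.

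It remains to identify the regions that meet $D$. We first show that every tail $\tau$ is contracted in $X$. Choose $H_j$ not containing the image of the component to which $\tau$ is attached. The horizontal part of the inverse image of $H_j$ lies in $A$ and does not meet $\tau$. So, near $\tau$, this inverse image is an effective divisor supported on $\tau$. It has nonnegative degree on every component of $\tau$, and the intersection form on $\tau$ is negative definite. Hence it vanishes near $\tau$. Then $\tau$ maps into the affine variety $X\setminus H_j$ and is contracted.

The component of $W'_0$ through $w$ is not contracted in $X$. Its strict transform therefore lies in the core, and so in $\VV$. Since $\tau_w$ meets the rest of $Y_0$ only in this component, every region meeting $D$ is one of the $\tau_w$. By Lemma \ref{local} and Proposition \ref{first}, $M$ is $n$-unipotent on its tube. Theorem \ref{order} now gives $\ord_\gamma M_2\leq n-1$.
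\end{proof}

\subsection{Proof of the theorem}

\begin{thm}\label{good}
Let $U$ be a smooth connected variety of dimension $d\leq3$, with $p\neq2$ if $d=3$. Every nonzero $F$-isocrystal $E$ on $U$ has a good quotient.
\end{thm}

\begin{proof}
We fix $d$ and use induction on the order $n$ of $E$. If $n=0$, then $E$ is good; this includes the case $d=0$. Let $n\geq1$. By (K2) and Lemma \ref{descent}, we may assume that we are in the situation of \S3.1.

If $Z_0$ is empty, then $M$ has order at most $n-1$ by Proposition \ref{first}, so it has a good quotient. If $Z_0$ is not empty, then $M_2$ has a good quotient, by Proposition \ref{second} and the induction hypothesis. Hence so does $M$, by Proposition \ref{inverse} and Lemma \ref{descent}. In both cases, the same two results show that $E$ has a good quotient.
\end{proof}

We can now prove the theorem of the introduction. The module $\MM$ is the intermediate extension of an irreducible $F$-isocrystal $E$ on a dense open subset $U$ of its support. By Theorem \ref{good}, after shrinking $U$, the isocrystal $E$ is a subquotient of some $\HH^if_+N$ with $N$ of order $0$. Regard $f$ as a morphism to $X$, and choose an open subset of $X$ in which $U$ is closed. Some simple subquotient of $\HH^if_+N$ on $X$ restricts to $E$ there, so it is isomorphic to $\MM$. Lemma \ref{devissage} concludes the proof. \qed

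\section{On the six operations and geometric origin}

In this section $d\leq3$, and $p\neq2$ if $d=3$. The first consequence is that, in these dimensions, no smaller theory containing the crystalline coefficients is closed under the usual operations.

\begin{cor}
Consider a class of holonomic $F$-modules on $k$-varieties that contains the convergent $F$-isocrystals on all smooth projective varieties. Suppose that it is stable under subquotients, extensions, restriction to open subsets, and the functors $\HH^ig_+$ for projective $g$. Then it contains every holonomic $F$-module whose support has dimension at most $d$.
\end{cor}

\begin{proof}
Take the intermediate extension to a projective compactification, and apply the theorem to its simple constituents.
\end{proof}

Now let $k$ be finite. Say that an $F$-isocrystal is \emph{of geometric origin up to twist} if, on a dense open subset, it is a subquotient of some $\HH^if_+N$, where $f$ has smooth source and $N$ is the inverse image of an $F$-isocrystal on the spectrum of a finite extension of $k$.

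\begin{cor}
Suppose that every irreducible convergent $F$-isocrystal on a smooth projective variety of dimension $d$ is of geometric origin up to twist. Then so is every irreducible overconvergent $F$-isocrystal on a smooth variety of dimension $d$.
\end{cor}

\begin{proof}
We repeat the proof of Theorem \ref{good}, with ``good'' replaced by ``of geometric origin up to twist''. Lemma \ref{descent} is unchanged. Proposition \ref{inverse} remains true, because $\KK^\vee$ is a direct summand of the direct image of a constant $F$-isocrystal under a finite \'etale morphism. The transforms live on varieties of dimension $d$. Finally, by (K1) and (K2), an $F$-isocrystal of order $0$ extends after an alteration to a convergent one on a smooth projective variety. The hypothesis applies to any irreducible quotient of that extension, and this starts the induction.
\end{proof}

\begin{para}
We close by indicating where the method stops. Section 2 holds in every dimension and characteristic. For $d\geq4$, the locus $Z_0$ of a general projection has expected dimension $d-3$. The second convolution would then need a family of rays transversal to a complete subvariety of positive dimension, and the semilocal argument of Lemma \ref{cone} does not provide one. For $d=3$, the hypothesis $p\neq2$ is used for the quadratic equation of $\Theta$ and for the tameness of the double covering branched along it.
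\end{para}

\end{document}
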